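\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\op}{\operatorname{op}_{h}}
\newcommand{\Op}{\operatorname{Op}_{h}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{An elementary proof of the averaging formula for the Schr\"{o}dinger flow on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a manifold all of whose geodesics are closed, the semiclassical measure of a solution to the Schr\"{o}dinger equation at a time scale $1\ll\alpha_h\ll h^{-2}$ is the geodesic average of that of the initial state. We prove this theorem of Maci\`{a} without symbolic or functional calculus. The main step is a parity argument: the operator $\Delta_x-\Delta_y$ changes sign when $x$ and $y$ are exchanged. The rest of the analysis is essentially Taylor's formula and Schur's test. The proof needs no oscillation hypothesis on the data, and gives a rate in operator norm away from the zero section. The weak Egorov theorem on a complete manifold follows from the same estimate.\medskip

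\noindent\textbf{Mathematics Subject Classification:} Primary 81Q20; Secondary 53C22, 58J47.
\end{abstract}

\section{Introduction}

According to the correspondence principle, a quantum particle of short wavelength $h$ on a Riemannian manifold $(M,g)$ should follow the geodesic flow $\phi_s$. To test this, one evolves a state $u_h$ by $U_h(s):=e^{ish\Delta/2}$ and looks at its \emph{Wigner distribution} at a time scale $\alpha_h$:
\[
W_h(t,a):=\bigl(\op(a)U_h(\alpha_ht)u_h\,\big|\,U_h(\alpha_ht)u_h\bigr),\qquad a\in C_c^\infty(T^*M).
\]
Maci\`{a} \cite{Ma} determined the limit of $W_h$ when all geodesics are closed and $1\ll\alpha_h\ll h^{-2}$. It is obtained by spreading the initial semiclassical measure uniformly along each orbit. The difficult point is that observables invariant under $\phi_s$ must be shown to be conserved for times $o(h^{-2})$, whereas a computation with principal symbols only reaches $o(h^{-1})$. We know of two earlier ways to gain this power of $h$.\medskip

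\noindent\textbf{The Weyl calculus.} The proof in \cite{Ma} quotes an expansion of $[\op(a),h^2\Delta]$ with remainder $\cO(h^3)$. Behind it lie the composition formula, $L^2$ bounds for its remainder, and the comparison of different charts at subprincipal order. The limit of $W_h$ is then built from a semiclassical measure on $T^*(\R\times M)$. The zero section is treated by conservation of total mass, which uses an oscillation hypothesis and the functional calculus for $h^2\Delta$.\medskip

\noindent\textbf{Quantum averaging.} Maci\`{a} and Rivi\`{e}re \cite{MR} use Weinstein's averaging method \cite{We} and the structure of $\sqrt{-\Delta}$ on a Zoll manifold. This takes more machinery, but it also describes the scales $\alpha_h\geq h^{-2}$, which we do not consider.\footnote{For related results in other geometries, see the survey \cite{AM}.}\medskip

\noindent\textbf{A parity argument.} We work directly with kernels. If $A$ has kernel $K$, then $[\Delta,A]$ has kernel $(\Delta_x-\Delta_y)K$. Describe $(x,y)$ by the midpoint $z$ and the velocity $v$ of the geodesic from $y$ to $x$. Then $\Delta_x-\Delta_y$ is odd under $v\mapsto-v$, so the Taylor coefficients that would cost a power of $h$ are zero. This is Lemma \ref{key}. Its proof composes no symbols, glues no charts and computes no curvature term. The theorem follows by writing an observable as its average plus a derivative along the flow, with no extraction of subsequences.

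The two mechanisms at work, conservation of invariant observables and vanishing of time averages of derivatives, are those of \cite{Ma}. Quantization by geodesic midpoints is well known \cite{La,Sa}, and the rescaling of $v$ by $h$ is that of Connes' tangent groupoid \cite{Co}. It is also known that the midpoint produces cancellations: see \cite{DLS}, where parity properties are proved and the star product is expanded to fourth order. Our contribution is the direct proof of the one estimate that is needed, and the shorter deduction of the theorem from it. Apart from textbook analysis and geometry, we quote only Wadsley's theorem on the existence of a common period, on which both earlier proofs also rely.\medskip

\noindent\textbf{Notation and conventions.} The manifold $M$ is smooth, connected, complete and of dimension $d$. Its Riemannian measure is $dm$, equal to $\rho\,dx$ in a chart, and kernels on $M$ are taken with respect to $dm$. The flow $\phi_s$ is the Hamiltonian flow of $\frac12\|\xi\|_x^2$, and $Xa:=\frac{d}{ds}a\circ\phi_s|_{s=0}$. By linearity, test functions on $T^*M$ may and will be taken real. For operators, $\cO(\cdot)$ and $o(\cdot)$ refer to the norm on $L^2$. Constants may depend on the test function, but not on $h\in(0,1]$ or on time. We fix $f\in C_c^\infty(\R)$ with $0\leq f\leq1$ and $f=1$ on $[-1,1]$.

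For a Schwartz function $c$ on $\R^{2d}$, the Weyl operator $\Op(c)$ on $L^2(\R^d)$ has kernel
\[
h^{-d}\,\check c\Bigl(\frac{x+y}{2},\frac{x-y}{h}\Bigr),\qquad
\check c(z,v):=(2\pi)^{-d}\int e^{i\xi\cdot v}c(z,\xi)\,d\xi .
\]
As in \cite{Ma}, $\op(a):=\sum_j\theta_j\Op(a_j)\theta_j$. Here $a=\sum_ja_j$ is a finite decomposition into functions compactly supported over charts $V_j$, and $\theta_j\in C_c^\infty(V_j)$ equals one on the projection of $\supp a_j$.

\section{Statement of the results}

Throughout, $\alpha_h\to\infty$ as $h\to0^+$, and $(u_h)$ is a bounded sequence in $L^2(M)$ with semiclassical measure $\mu_0$. That is, $\mu_0$ is a positive Radon measure and
\begin{equation}
\lim_{h\to0^+}(\op(a)u_h|u_h)=\int_{T^*M}a\,d\mu_0,\qquad a\in C_c^\infty(T^*M).\label{init}
\end{equation}
Theorems are numbered as in the arXiv version of \cite{Ma}. The first two hold on any $M$. They are not used in our proof of the main result, Theorem \ref{Zoll}, and are included because the same tools give them quickly.

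\begin{theorem}
\label{exist}
i) There is $\mu\in L^\infty(\R;\mathcal{M}_+(T^*M))$, a measurable family of positive measures of bounded mass, such that along a subsequence
\begin{equation}
\lim_{h\to0^+}\int_\R\varphi(t)W_h(t,a)\,dt=\int_\R\varphi(t)\int_{T^*M}a\,d\mu(t)\,dt\label{conv}
\end{equation}
for all $\varphi\in L^1(\R)$ and $a\in C_c^\infty(T^*M)$.

ii) Assume in addition that
\begin{equation}
\lim_{R\to\infty}\limsup_{h\to0^+}\|\mathbf{1}_{(R,\infty)}(-h^2\Delta)u_h\|=0.\label{osc}
\end{equation}
Then (\ref{conv}) also holds for $a\in C_c(M)$, with $\int_Ma\,|U_h(\alpha_ht)u_h|^2dm$ in place of $W_h(t,a)$.
\end{theorem}

\begin{theorem}
\label{egorov}
i) If $\mu$ is given by (\ref{conv}), then $\mu(t)$ is invariant under the geodesic flow for almost every $t$.

ii) If $a\in C_c^\infty(T^*M)$ is invariant and $\alpha_h=o(h^{-2})$, then $W_h(t,a)\to\int a\,d\mu_0$ for every $t\in\R$.
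\end{theorem}

\begin{remark}
In \cite{Ma}, condition (\ref{osc}) is imposed on $\theta u_h$ for every $\theta\in C_c^\infty(M)$. On a compact manifold this includes (\ref{osc}). On a noncompact one, we claim Theorem \ref{exist} ii) only under the global condition written here. No other statement below uses either condition.
\end{remark}

Suppose now that all geodesics of $M$ are closed. Wadsley's theorem (\cite{Wa}; see also \cite[Section 7.B]{Be}) states that there is then $L>0$ such that $\phi_L$ is the identity on $\{\|\xi\|_x=1\}$. In particular $M$ has finite diameter, and so is compact. The average
\[
\langle a\rangle:=\lim_{T\to\infty}\frac1T\int_0^Ta\circ\phi_s\,ds
\]
exists everywhere, is measurable, and is bounded by $\|a\|_\infty$.

\begin{theorem}
\label{Zoll}
Let all geodesics of $M$ be closed, $\alpha_h=o(h^{-2})$ and $\mu_0(\{\xi=0\})=0$. Then, for all $\varphi\in L^1(\R)$ and $a\in C_c^\infty(T^*M)$,
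\begin{equation}
\lim_{h\to0^+}\int_\R\varphi(t)W_h(t,a)\,dt=\int_\R\varphi(t)\,dt\int_{T^*M}\langle a\rangle\,d\mu_0.\label{main}
\end{equation}
In particular, every $\mu$ given by (\ref{conv}) satisfies $\int a\,d\mu(t)=\int\langle a\rangle\,d\mu_0$ for almost every $t$.
\end{theorem}

This is Theorem 4 of \cite{Ma} without its oscillation hypothesis. Away from the zero section we obtain a bound that is uniform in the initial state.

\begin{proposition}
\label{rate}
Let all geodesics of $M$ be closed, and let $a\in C_c^\infty(T^*M)$ vanish near $\{\xi=0\}$. Then $\langle a\rangle\in C_c^\infty(T^*M)$ and, for all $T\neq0$,
\[
\frac1T\int_0^TU_h(-s)\op(a)U_h(s)\,ds=\op(\langle a\rangle)+\cO\Bigl(\frac1{|T|}+h^2|T|\Bigr).
\]
\end{proposition}

\section{Quantization by geodesic midpoints}

The map
\[
\Phi(z,v):=\bigl(\exp_z(v/2),\exp_z(-v/2)\bigr)
\]
is the normal exponential map of the diagonal of $M\times M$. It is therefore a diffeomorphism from a set $N=\{(z,v)\in TM:|v|<r(z)\}$, with $0<r\leq1$ continuous, onto a neighborhood of the diagonal. Fix $\chi\in C^\infty(TM)$ real, even in $v$, supported in $N$ and equal to one near the zero section. For $a\in C_c^\infty(T^*M)$, let $Q_h(a)$ be the operator whose kernel $K$ vanishes outside $\Phi(N)$ and satisfies
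\[
K(\Phi(z,v))=h^{-d}\chi(z,v)\,k_a(z,v/h),\qquad
k_a(z,v):=(2\pi)^{-d}\int_{T_z^*M}e^{i\xi\cdot v}a(z,\xi)\,\frac{d\xi}{\rho(z)}.
\]
The function $k_a$ does not depend on the coordinates, and it decays rapidly in $v$ with all its derivatives. We have $K\in C_c^\infty(M\times M)$ and $K(y,x)=\overline{K(x,y)}$, so $Q_h(a)$ is self-adjoint.

We need three standard properties, whose proofs we recall.

\begin{itemize}
\item[(A)] \emph{Schur's test.} Kernels supported in a fixed compact set and bounded by
\[
Ch^{-d}\bigl(1+\operatorname{dist}(x,y)/h\bigr)^{-d-1}
\]
define operators that are $\cO(1)$, because their absolute integrals in $x$ and in $y$ are uniformly bounded. At $(x,y)=\Phi(z,v)$ we have $\operatorname{dist}(x,y)\leq|v|$, so there it suffices to check the bound with $|v|$ in place of the distance. In particular, $Q_h(a)=\cO(1)$.

\item[(B)] \emph{Comparison with charts.} If $V$ is a chart, $\theta_1,\theta_2\in C_c^\infty(V)$ and $c\in C_c^\infty(\R^{2d})$, then
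\[
\theta_1\Op(c)\theta_2=Q_h(\theta_1\theta_2c)+\cO(h).\qquad\text{Hence}\quad\op(a)=Q_h(a)+\cO(h).
\]
Indeed, away from the diagonal both kernels are $\cO(h^\infty)$. Near it, at $(x,y)=\Phi(z,v)$, they are
\[
h^{-d}\,\frac{\theta_1(x)\theta_2(y)}{\rho(y)}\,\check c\Bigl(\frac{x+y}2,\frac{x-y}h\Bigr)
\quad\text{and}\quad
h^{-d}\,\frac{\theta_1(z)\theta_2(z)}{\rho(z)}\,\check c\Bigl(z,\frac vh\Bigr).
\]
Since $x,y=z+\cO(|v|)$ and $x-y=v+\cO(|v|^2)$, the mean value theorem bounds their difference by $Ch^{-d}(|v|+|v|^2/h)(1+|v|/h)^{-d-3}$. Now apply (A).

\item[(C)] \emph{Positivity.} If $0\leq a\leq1$, then $-o(1)\leq Q_h(a)\leq1+o(1)$ as $h\to0^+$.

On $\R^d$ this follows by Gaussian smoothing, as in \cite{LP}. Let $G_h(\zeta):=(\pi h)^{-d}e^{-|\zeta|^2/h}$ on $\R^{2d}$, and let $\Pi_{q,p}$ be the orthogonal projection onto $e^{ip\cdot x/h-|x-q|^2/2h}$. Comparing kernels gives
\[
\Op(c*G_h)=(2\pi h)^{-d}\int c(q,p)\,\Pi_{q,p}\,dq\,dp.
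\]
The right-hand side is the identity for $c=1$, so it lies between $0$ and $1$ when $c$ does. For $c\in C_c^\infty(\R^{2d})$ it equals $\Op(c)+o(1)$ by Schur's test, since $c*G_h\to c$ in the Schwartz space.

On $M$, choose finitely many real $\theta_j$, compactly supported in charts, with $\sum\theta_j^2\leq1$ and equality on the projection of $\supp a$. Choose $c_j\in C_c^\infty(\R^{2d};[0,1])$ equal to $a$ over $\supp\theta_j$, and set $J_ju:=\rho^{1/2}\theta_ju\in L^2(\R^d)$. Then $\sum J_j^*J_j\leq1$, and $Q_h(a)=\sum J_j^*\Op(c_j)J_j+\cO(h)$ by (B). The claim follows.
\end{itemize}

We come to the main step.

\begin{lemma}
\label{key}
For every $a\in C_c^\infty(T^*M)$,
\[
\frac h{2i}[\Delta,Q_h(a)]=Q_h(Xa)+\cO(h^2).
\]
\end{lemma}

\begin{proof}
Let $D$ be the pull-back of $\frac12(\Delta_x-\Delta_y)$ by $\Phi$, and set $F_h(z,v):=\chi(z,v)k_a(z,v/h)$. The kernel of the left-hand side, pulled back by $\Phi$, is $h^{-d}\frac hiDF_h$. By (A), it suffices to prove that
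\begin{equation}
\Bigl|\frac hiDF_h(z,v)-\chi(z,v)k_{Xa}(z,v/h)\Bigr|\leq Ch^2(1+|v|/h)^{-d-1}.\label{point}
\end{equation}
This inequality is pointwise and intrinsic, so we may check it at $z=0$ in normal coordinates centered at the point in question. All constants below are uniform, because these coordinates depend smoothly on an orthonormal frame, and the frames over the projection of $\supp a$ form a compact set.

Since $g_{ij}(x)=\delta_{ij}+\cO(|x|^2)$, the Christoffel symbols vanish at the origin. Hence
\[
\Phi(z,v)=(z+v/2,\,z-v/2)+\cO(|(z,v)|^3),\qquad
\Delta=\sum_j\partial_{x_j}^2+\cO(|x|^2)\,\partial^2+\cO(|x|)\,\partial .
\]
Without the error terms, $D$ would be $\partial_z\cdot\partial_v$. The chain rule therefore gives, on the fiber $z=0$,
\[
D=\partial_z\cdot\partial_v+\sum_{1\leq|\beta|+|\gamma|\leq2}c_{\beta\gamma}(v)\,\partial_z^\beta\partial_v^\gamma,
\qquad c_{\beta\gamma}(v)=\cO(|v|^{|\beta|+|\gamma|}),
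\]
with smooth coefficients. Now $v\mapsto-v$ exchanges $x$ and $y$, so it changes $D$ into $-D$. It also changes the sign of $\partial_z\cdot\partial_v$. Thus $c_{\beta\gamma}(-v)=(-1)^{|\gamma|+1}c_{\beta\gamma}(v)$, and the Taylor expansion of $c_{\beta\gamma}$ has no term of degree $|\gamma|$. It has none of lower degree either, so
\[
c_{\beta\gamma}(v)=\cO(|v|^{|\gamma|+1}).
\]
Each derivative of $F_h$ in $v$ costs a factor $h^{-1}$, while derivatives in $z$ cost nothing. Therefore
\[
\bigl|h\,c_{\beta\gamma}\,\partial_z^\beta\partial_v^\gamma F_h\bigr|
\leq Ch^2\,(|v|/h)^{|\gamma|+1}(1+|v|/h)^{-d-4},
\]
which is within the bound (\ref{point}).

There remains $\frac hi\partial_z\cdot\partial_vF_h$. The terms in which $\chi$ is differentiated vanish near $v=0$, so they are $\cO(h^\infty)$. The other term is $\chi(0,v)$ times
\[
\frac1i(\partial_z\cdot\partial_vk_a)(0,v/h)=(2\pi)^{-d}\int e^{i\xi\cdot v/h}\,\xi\cdot\partial_za(0,\xi)\,d\xi=k_{Xa}(0,v/h),
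\]
because $\rho(z)=1+\cO(|z|^2)$, and $X=\xi\cdot\partial_z$ at $z=0$. This proves (\ref{point}).
\end{proof}

Write $Q_h^s(a):=U_h(-s)Q_h(a)U_h(s)$. Since $Q_h(a)$ has a smooth, compactly supported kernel, the derivative of $Q_h^s(a)$ in $s$ is $U_h(-s)\frac h{2i}[\Delta,Q_h(a)]U_h(s)$. As $U_h(s)$ is unitary, integrating Lemma \ref{key} yields
\begin{equation}
Q_h^T(a)-Q_h(a)=\int_0^TQ_h^s(Xa)\,ds+\cO(h^2|T|),\qquad T\in\R.\label{heis}
\end{equation}
The reader interested only in Theorem \ref{Zoll} may now go to Section \ref{SecAv}.

\section{Proof of Theorems \ref{exist} and \ref{egorov}}

Fix a countable $\mathbf{Q}$-subspace $\mathcal{A}\subset C_c^\infty(T^*M)$ such that each nonnegative $a\in C_c(T^*M)$ is a uniform limit of nonnegative elements of $\mathcal{A}$ supported in a common compact set.\medskip

\begin{proof}[Proof of Theorem \ref{exist}]
By (B) and (C), $\limsup_h\|W_h(\cdot,a)\|_{L^\infty(\R)}\leq C\|a\|_\infty$, with $C$ independent of $a$. A diagonal extraction makes $W_h(\cdot,a)$ converge weakly-$*$ for all $a\in\mathcal{A}$. For $t$ outside a single null set, the limit is a $\mathbf{Q}$-linear functional on $\mathcal{A}$, bounded by $C\|a\|_\infty$ and positive by (C). Riesz's theorem represents it by a measure $\mu(t)$. This gives (\ref{conv}) on $\mathcal{A}$, and i) follows by density.

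For ii), by linearity and density we may take $a=\theta^2$, with $\theta$ real, smooth and compactly supported in a chart. Put $J:=\rho^{1/2}\theta$, $\psi:=U_h(\alpha_ht)u_h$ and $a_n(x,\xi):=\theta(x)^2f(|\xi|/n)$. Let $P_n$ be the projection of $L^2(\R^d)$ onto the frequencies $|\xi|\geq n/h$. By (B) and Plancherel's theorem,
\[
\Bigl|\int_Ma|\psi|^2dm-W_h(t,a_n)\Bigr|\leq\|P_nJ\psi\|^2+C_nh .
\]
The function $\psi':=\mathbf{1}_{[0,R]}(-h^2\Delta)\psi$ satisfies $\|h\nabla\psi'\|\leq\sqrt R\,\|u_h\|$. Hence, uniformly in $t$,
\[
\|P_nJ\psi\|\leq C(1+\sqrt R)/n+C\|\mathbf{1}_{(R,\infty)}(-h^2\Delta)u_h\|.
\]
Apply (\ref{conv}) to $a_n$, then let $n\to\infty$, and finally let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{egorov}]
Take $T=\alpha_ht$ in (\ref{heis}) and use (B). If $Xa=0$, we get
\begin{equation}
W_h(t,a)=W_h(0,a)+\cO(h+h^2\alpha_h|t|),\label{cons}
\end{equation}
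which proves ii). For an arbitrary $b\in C_c^\infty(T^*M)$, dividing (\ref{heis}) by $\alpha_h$ shows that $\int_0^tW_h(\tau,Xb)\,d\tau\to0$ for every $t$. Thus $\int Xb\,d\mu(t)=0$ for almost every $t$. Choose $b=\int_0^\sigma a\circ\phi_s\,ds$, so that $Xb=a\circ\phi_\sigma-a$. Outside one null set of times, we obtain $\int a\circ\phi_\sigma\,d\mu(t)=\int a\,d\mu(t)$ for all $a\in\mathcal{A}$ and $\sigma\in\mathbf{Q}$. Density and continuity give i).
\end{proof}

\section{The averaging formula}\label{SecAv}

\begin{proof}[Proof of Proposition \ref{rate}]
We use the usual decomposition from averaging theory. On $\{\xi\neq0\}$ the function $\ell:=L/\|\xi\|_x$ is smooth and invariant, and it is a period of the orbit through $(x,\xi)$. Since $M$ is compact, the functions
\[
\langle a\rangle=\frac1\ell\int_0^\ell a\circ\phi_s\,ds,\qquad b:=\frac1\ell\int_0^\ell s\,(a\circ\phi_s)\,ds
\]
belong to $C_c^\infty(T^*M)$. We have $X\langle a\rangle=0$, and an integration by parts gives $a=\langle a\rangle+Xb$. Applying (\ref{heis}) to $\langle a\rangle$ and to $b$, we find
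\[
Q_h^s(\langle a\rangle)=Q_h(\langle a\rangle)+\cO(h^2|s|),\qquad
\frac1T\int_0^TQ_h^s(Xb)\,ds=\cO\Bigl(\frac1{|T|}+h^2\Bigr).
\]
Average the first identity over $s$ between $0$ and $T$, and add the second. By (B), replacing $Q_h$ with $\op$ costs $\cO(h)$. Since $h^2\leq h\leq|T|^{-1}+h^2|T|$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Zoll}]
Suppose first that $a$ vanishes near $\{\xi=0\}$. Proposition \ref{rate} with $T=\alpha_ht$, together with (\ref{init}), gives
\[
\lim_{h\to0^+}\int_0^tW_h(\tau,a)\,d\tau=t\int_{T^*M}\langle a\rangle\,d\mu_0,\qquad t\in\R.
\]
So (\ref{main}) holds for step functions $\varphi$. It then holds for all $\varphi\in L^1(\R)$, because $W_h(\cdot,a)$ is uniformly bounded.

For general $a$, let $f_\varepsilon(x,\xi):=f(\|\xi\|_x/\varepsilon)$, an invariant function in $C_c^\infty(T^*M)$. The first case applies to $(1-f_\varepsilon)a$, whose average is $(1-f_\varepsilon)\langle a\rangle$. Since $\|a\|_\infty f_\varepsilon\pm f_\varepsilon a\geq0$, properties (B) and (C) give
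\[
|W_h(t,f_\varepsilon a)|\leq\|a\|_\infty\bigl(Q_h^{\alpha_ht}(f_\varepsilon)u_h\,\big|\,u_h\bigr)+o(1).
\]
As $Xf_\varepsilon=0$, the right-hand side tends to $\|a\|_\infty\int f_\varepsilon\,d\mu_0$ for each $t$, by (\ref{heis}), (B) and (\ref{init}). By dominated convergence,
\[
\limsup_{h\to0^+}\Bigl|\int_\R\varphi(t)W_h(t,a)\,dt-\int_\R\varphi\,dt\int_{T^*M}\langle a\rangle\,d\mu_0\Bigr|
\leq2\|\varphi\|_{L^1}\|a\|_\infty\int_{T^*M}f_\varepsilon\,d\mu_0 .
\]
As $\varepsilon\to0^+$, the last integral tends to $\mu_0(\{\xi=0\})=0$. This proves (\ref{main}). Comparing it with (\ref{conv}) gives the last assertion.
\end{proof}

\begin{remark}
Proposition \ref{rate} and Theorem \ref{Zoll} remain true for $U_h(s)=e^{ish(\Delta/2-V)}$, where $V$ is a real Lipschitz potential. The only new term in the derivation of (\ref{heis}) is $ih[V,Q_h(a)]$. Its kernel is $ih(V(x)-V(y))K(x,y)$, so it is $\cO(h^2)$ by (A).
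\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} N. Anantharaman and F. Maci\`{a}. The dynamics of the Schr\"{o}dinger flow from the point of view of semiclassical measures. arXiv:1102.0970.

\bibitem{Be} A. L. Besse. \emph{Manifolds all of whose geodesics are closed}. Springer, 1978.

\bibitem{Co} A. Connes. \emph{Noncommutative geometry}. Academic Press, 1994.

\bibitem{DLS} J. Derezi\'{n}ski, A. Latosi\'{n}ski and D. Siemssen. Pseudodifferential Weyl calculus on (pseudo-)Riemannian manifolds. \emph{Ann. Henri Poincar\'{e}} \textbf{21} (2020). arXiv:1806.01572.

\bibitem{La} N. P. Landsman. \emph{Mathematical topics between classical and quantum mechanics}. Springer, 1998.

\bibitem{LP} P.-L. Lions and T. Paul. Sur les mesures de Wigner. \emph{Rev. Mat. Iberoamericana} \textbf{9} (1993), 553--618.

\bibitem{Ma} F. Maci\`{a}. Semiclassical measures and the Schr\"{o}dinger flow on Riemannian manifolds. \emph{Nonlinearity} \textbf{22} (2009). arXiv:0712.1006.

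\bibitem{MR} F. Maci\`{a} and G. Rivi\`{e}re. Concentration and non-concentration for the Schr\"{o}dinger evolution on Zoll manifolds. \emph{Comm. Math. Phys.} \textbf{345} (2016). arXiv:1505.04945.

\bibitem{Sa} Yu. Safarov. Pseudodifferential operators and linear connections. \emph{Proc. London Math. Soc.} \textbf{74} (1997), 379--416.

\bibitem{Wa} A. W. Wadsley. Geodesic foliations by circles. \emph{J. Differential Geom.} \textbf{10} (1975), 541--549.

\bibitem{We} A. Weinstein. Asymptotics of eigenvalue clusters for the Laplacian plus a potential. \emph{Duke Math. J.} \textbf{44} (1977), 883--892.

\end{thebibliography}

\end{document}
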